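\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\pa}{\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\hF}{\widehat{\mathcal{F}}}
\newcommand{\CW}{\tau_{\rm CW}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Hf}{Hf}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Darboux transformations and odd flows of the bosonic CKP hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The tau function of the CKP hierarchy built from free Bosons has infinitely many
components. We show that each of them is the vacuum component times a universal
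differential polynomial in the Lax operator, given by an ordered Pfaffian, and
that the bosonic bilinear equation is equivalent to the ordinary CKP hierarchy.
From this we derive the evolution equations of all the wave functions $w_\alpha$
and Lax equations for the Grassmann times. We also show that linear equations of
the usual super KP type exist only for constant Lax operators. Next we prove the
conjecture of Yang, Geng and Cheng that a Darboux transformation acts on the
whole tau function by $e^{\beta^2/2}$, and we extend it to quadratic forms in
finitely many fields that need not commute. Finally we obtain the additional
symmetries of all components, and a closed formula for the nonlinear terms in
the Virasoro symmetries.
\end{abstract}
\maketitle

\section{Introduction}
The CKP hierarchy \cite{DJKM} is the reduction of the KP hierarchy attached to
the Lie algebra $c_\infty$. Its Lax operator
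$L=\pa+u_1\pa^{-1}+u_2\pa^{-2}+\cdots$ satisfies $L^*=-L$ and depends on the
times $t=(t_1=x,t_3,t_5,\dots)$. With $\xi(t,z)=\sum_n t_nz^n$, its wave function
$w=(1+O(z^{-1}))e^{\xi}$ is characterized by
\begin{equation}\label{wbil}
\Res_z w(t,z)w(t',-z)=0.
\end{equation}
Chang and Wu \cite{CW} expressed $w$ through a single function $\CW$:
\begin{equation}\label{cw}
w(t,z)^2=\frac1{2z}\,\pa_x\left(e^{\xi(t,z)}\frac{\CW(t-2[z^{-1}])}{\CW(t)}\right)^2,
\qquad [z^{-1}]=(z^{-1},z^{-3}/3,\dots).
\end{equation}
The place of the hierarchy inside KP theory is described in \cite{AL,KZ,AHH}.

Date et al.\ \cite{DJKM} also proposed a description by free Bosons, and van de
Leur, Orlov and Shiota \cite{LOS} worked it out. Their tau function depends on
extra Grassmann times. It has a component $\tau_\alpha(t)$ for each partition
$\alpha$ into an even number of distinct odd parts. There is also a wave function
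$w_\alpha$ for each partition into an odd number of such parts, with $w_{(1)}=w$.
They regarded this system as different from the usual CKP hierarchy, and they
left open the problem of finding Lax equations for the Grassmann times.

Yang, Geng and Cheng \cite{YGC} showed that the CKP Darboux transformation acts
on the components $\tau_0$ and $\tau_{(2j-1,1)}$ through an operator
$e^{\beta^2/2}$, where $\beta$ is a bosonic field. These are the components that
occur in $w$. They conjectured the same for the whole tau function, and named the
unknown evolution equations of the $w_\alpha$ as the obstacle. The later work
known to us concerns $\tau_0$. Wang, Guan and Cheng \cite{WGC} proved that
$1/\tau_0$ satisfies \eqref{cw} for the vectors
$e^{\beta_N^2/2}\cdots e^{\beta_1^2/2}|0\rangle$ and gave a determinant formula
for it. The corresponding formula for $\CW$ was applied to the constrained
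hierarchy in \cite{CCW}.

Our first result determines all the components. Solutions of the bosonic bilinear
equation, up to scalars, correspond bijectively to CKP wave functions
(Theorem~\ref{bij}). For every solution $1/\tau_0$ satisfies \eqref{cw}, and
$\tau_\alpha/\tau_0$ is an explicit differential polynomial in the $u_i$
(Proposition~\ref{propcw} and Theorem~\ref{pf}). That $\tau_{(2j-1,1)}$ can be
found recursively from $\CW$ was already noted in \cite{CW}.

The second result answers the two questions on evolution equations. The operator
that dresses $w_\alpha$ obeys a Sato equation with one explicit extra term
(Theorem~\ref{evol}). The Grassmann times admit a closed system of Lax equations
(Theorem~\ref{oddlax}). These equations depend explicitly on the Grassmann times
and are gauge flows. Equations of the usual super KP type hold only when $L$ is
constant (Theorem~\ref{nogo}).

The third result is a proof of the conjecture of \cite{YGC} in a stronger form
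(Theorem~\ref{darboux} and Corollary~\ref{conj}). It applies to every solution,
every eigenfunction and every quadratic form in finitely many fields. It gives a
closed formula for each transformed component, and it has a converse
(Proposition~\ref{rank}). Its infinitesimal version describes the additional
symmetries (Theorem~\ref{addsym}).

Section 2 fixes the notation. Sections 3, 4 and 5 contain the three results above,
in that order. Section 6 treats the additional symmetries, and Section 7 is a
short discussion.

\section{The CKP hierarchy and its bosonic form}
In this section we collect the known facts that will be used. The index $n$ of
$t_n$ is always odd and positive. We work over $\cR=\C[[t]]$, so solutions are
regular at $t=0$. An analytic solution is covered after moving the origin to a
regular point.

Put $\cE=\cR((z^{-1}))e^{\xi(t,z)}$. This is a free module of rank one over the
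ring $\cR((\pa^{-1}))$ of pseudo-differential operators. The Taylor coefficients
in $t$ of an element of $\cE$ lie in $\C((z^{-1}))$. A \emph{wave function} is a
solution $w=W(e^\xi)$ of \eqref{wbil} with $W=1+O(\pa^{-1})$. Set
$L=W\pa W^{-1}$ and $B_n=(L^n)_+$, and let $\res$ denote the coefficient of
$\pa^{-1}$. Then \cite{DJKM,Dickey}
\begin{gather}
W^*=W^{-1},\qquad Lw=zw,\qquad w_{t_n}=B_nw,\qquad L_{t_n}=[B_n,L],\notag\\
w(t,z)w(t,-z)=\sum_{m\ge-1}\res L^m\,z^{-m-1}.\label{ww}
\end{gather}
Let $\cA$ be the ring of differential polynomials in $u_1,u_3,u_5,\dots$, where
$\pa_x^ju_i$ has weight $i+j+1$. It contains the $u_{2i}$, because $L^*=-L$. The
Lax equations make $\pa_{t_n}$ a derivation of $\cA$ of weight $n$. We write
\[
G(z)=\exp\Big(\sum_n\frac2n z^{-n}\pa_{t_n}\Big)=\sum_{r\ge0}p_rz^{-r},
\qquad p_0=1,\quad p_1=2\pa_x,\quad p_2=2\pa_x^2,\ \dots
\]
Thus $G(z)f(t)=f(t+2[z^{-1}])$ and $G(z)^{-1}=G(-z)$.

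The free Bosons satisfy $[\phi_i,\phi_j]=(-1)^{j-1/2}\delta_{i,-j}$ for
$i,j\in\frac12+\mathbb Z$. They act on the completed Fock space
$\hF=\C[[y_0,y_1,\dots]]$, with $\deg y_k=k+\frac12$, by
\[
\phi(z)=\sum_{k\in\mathbb Z}\phi_{k+\frac12}z^k=\sum_{k\ge0}y_kz^k+\phi_-(z),\qquad
\phi_-(z)=\sum_{k\ge0}(-1)^kz^{-k-1}\pa_{y_k}.
\]
Here $|0\rangle=1$, and $\langle0|$ is evaluation at $y=0$. Let
$H_n=-\frac12\Res_z z^n{:}\phi(-z)\phi(z){:}$ and $H(t)=\sum_nt_nH_n$. Then
\begin{equation}\label{Hphi}
e^{H(t)}\phi(z)=e^{\xi(t,z)}\phi(z)e^{H(t)},\qquad e^{H(t)}|0\rangle=|0\rangle .
\end{equation}
Let $s_0,s_1,\dots$ be Grassmann variables; our $s_k$ is the $t_{k+1/2}$ of
\cite{LOS,YGC}. We use the bosonization theorem of \cite{LOS}, normalized as in
\cite{YGC}. There is a linear isomorphism $\sigma:\hF\to\cR[[s]]$, preserving
degrees when $\deg t_n=n$ and $\deg s_k=k+\frac12$, such that
$\sigma(f)|_{s=0}=\langle0|e^{H(t)}f$ and
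\begin{equation}\label{bos}
\sigma\phi(z)\sigma^{-1}=e^{\xi(t,z)}G(z)\theta(z),\qquad
\theta(z)=\sum_{k\ge0}\Big((k+\tfrac12)(-z)^ks_k+2z^{-k-1}\pa_{s_k}\Big).
\end{equation}
Computing $e^{-\xi}\sigma(\phi(z)f)|_{s=0}$ from \eqref{Hphi} and from
\eqref{bos}, and comparing the coefficients of $z^{-1}$, gives
\begin{equation}\label{one}
2\pa_{s_0}\sigma(f)|_{s=0}=\langle0|\pa_{y_0}e^{H(t)}f .
\end{equation}

By a \emph{solution} we mean a nonzero $\tau\in\hF$ satisfying the bosonic
bilinear equation
\begin{equation}\label{bil}
\Res_z\phi(z)\tau\otimes\phi(-z)\tau=0 .
\end{equation}
This includes the vectors $g|0\rangle$, $g\in Sp_\infty$, of \cite{LOS,YGC}.
Let $\alpha=(\alpha_1,\dots,\alpha_d)$ with $\alpha_a=2k_a+1$ and
$k_1>\dots>k_d\ge0$, and put $s_\alpha=s_{k_1}\cdots s_{k_d}$. Define
\[
\tau(t,s)=\sigma(\tau)=\sum_\alpha\tau_\alpha(t)s_\alpha,\qquad
\sigma(\phi(z)\tau)=\sum_\alpha g_\alpha(t,z)s_\alpha ,
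\]
where $\tau_0$ belongs to the empty partition. For $d$ odd and
$\tau_{\alpha\setminus\alpha_1}\ne0$, the wave functions of \cite{LOS,YGC} are
\begin{equation}\label{walpha}
w_\alpha=\frac{2(-1)^{k_1}g_\alpha}{\alpha_1\tau_{\alpha\setminus\alpha_1}}
=W_\alpha\pa^{k_1}(e^\xi),\qquad W_\alpha=1+O(\pa^{-1}).
\end{equation}

\section{Reconstruction of the bosonic tau function}
In this section we first match the solutions of \eqref{bil} with wave functions.
Then we compute all the components $\tau_\alpha$.

\subsection{Solutions of the bilinear equation}
The first lemma is the familiar description of Gaussian states. It contains the
fact, proved in \cite{Ang}, that the vacuum is the only polynomial solution; see
\cite{JL} for charged Bosons.

\begin{lemma}\label{gauss}
Every solution has $\langle0|\tau\ne0$. An element of $\C[[y]]$ or $\cR[[y]]$
with invertible constant term $c$ satisfies \eqref{bil} if and only if it equals
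$c\exp(\frac12\sum A_{ij}y_iy_j)$ for a symmetric matrix $(A_{ij})_{i,j\ge0}$.
\end{lemma}
\begin{proof}
In two sets of variables, \eqref{bil} reads
\[
\tau(y')\sum_k y'_k\,\pa_{y_k}\tau(y)=\tau(y)\sum_k y_k\,\pa_{y'_k}\tau(y').
\]
Gaussians satisfy this. Suppose that the lowest homogeneous part $\tau^{(e)}$ of a
solution has ordinary degree $e>0$. The terms of degree $e-1$ in $y'$ force all
derivatives of $\tau^{(e)}$ to vanish, which is absurd. Now let $c=\tau|_{y=0}$ be
invertible. The terms of degree $0$ in $y'$ show that $\tau$ has no linear part.
The terms of degree $1$ give $\pa_{y_j}\tau=\sum_kA_{jk}y_k\tau$, where
$A_{jk}=c^{-1}\pa_{y_j}\pa_{y_k}\tau|_{y=0}$. This determines $\tau$.
\end{proof}

Since $\xi$ is odd in $z$, \eqref{Hphi} shows that $e^{H(t)}\tau$ also satisfies
\eqref{bil}. Hence
\begin{equation}\label{At}
e^{H(t)}\tau=\tau_0(t)\exp\Big(\frac12\sum A_{ij}(t)y_iy_j\Big).
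\end{equation}
Write $A=A(0)$, and let $U$ be the linear span of the series
\begin{equation}\label{fi}
f_i(z)=z^i+\sum_{j\ge0}(-1)^jA_{ij}z^{-j-1},\qquad i\ge0 .
\end{equation}
Directly from the definitions,
\begin{equation}\label{iso}
\phi(z)\tau=\sum_if_i(z)\,y_i\tau,\qquad \Res_zf_i(z)f_k(-z)=A_{ik}-A_{ki}.
\end{equation}
Call a series in $t$ \emph{$U$-valued} if all its Taylor coefficients lie in $U$.
By \eqref{iso} and a degree count, every $g_\alpha$ is $U$-valued. The next lemma
is the standard argument of Sato theory \cite{SW}.

\begin{lemma}\label{sato}
Let $U$ be spanned by series of the form \eqref{fi}, and let
$w=(1+O(z^{-1}))e^\xi$ be $U$-valued. For $P\in\cR((\pa^{-1}))$, the element $Pw$
is $U$-valued if and only if $P$ is a differential operator. In particular, a
$U$-valued element of the form $O(z^{-1})e^\xi$ is zero.
\end{lemma}
\begin{proof}
Differential operators preserve $U$-valued series. So if $Pw$ is $U$-valued, so is
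$f=P_-w=O(z^{-1})e^\xi$. If $f\ne0$, choose a monomial in $t$ of least degree that
occurs in $fe^{-\xi}$. Its coefficient is also a Taylor coefficient of $f$. It
therefore lies in $U\cap z^{-1}\C[[z^{-1}]]=0$, a contradiction.
\end{proof}

\begin{theorem}\label{bij}
The map $\tau\mapsto w=w_{(1)}$ is a bijection from the solutions of \eqref{bil},
taken up to scalars, onto the CKP wave functions.
\end{theorem}
\begin{proof}
By \eqref{Hphi}, \eqref{one} and \eqref{At},
\begin{equation}\label{wA}
w=e^{\xi}\Big(1+\sum_j(-1)^jA_{0j}(t)z^{-j-1}\Big).
\end{equation}
This series is $U$-valued, and $U$ is isotropic by \eqref{iso}. So \eqref{wbil}
holds. The series $\pa_x^iw|_{t=0}=z^i+\cdots$ span $U$. Hence $w$ determines
$A$, and with it $\tau$ up to a scalar.

Conversely, let $w$ be a wave function and $U$ the span of its Taylor
coefficients. Then $U$ is isotropic and contains an element $z^i+\cdots$ for each
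$i\ge0$. An element with leading power $z^{-i-1}$ would pair nontrivially with
that one, so there is none. Thus $U$ has a basis of the form \eqref{fi}, and $A$
is symmetric by \eqref{iso}. The wave function of
$\tau=\exp(\frac12\sum A_{ij}y_iy_j)$ differs from $w$ by a $U$-valued element
$O(z^{-1})e^\xi$. By Lemma~\ref{sato} the two coincide.
\end{proof}

Put $\langle Y\rangle=\tau_0^{-1}\langle0|e^{H(t)}Y\tau$ for an operator $Y$. By
\eqref{At}, we have
$\langle\phi(\lambda)\phi(z)\rangle=e^{\xi(t,\lambda)+\xi(t,z)}\omega(\lambda,z)$,
where, expanding in $|\lambda|>|z|$,
\begin{equation}\label{omega}
\omega=\frac1{\lambda+z}+\omega^\circ,\qquad
\omega^\circ(\lambda,z)=\sum_{i,j}(-1)^{i+j}A_{ij}(t)\lambda^{-i-1}z^{-j-1}.
\end{equation}

A \emph{field} is an operator $\beta=\Res_z\rho(z)\phi(z)$ with
$\rho\in\C((z^{-1}))$. It contains finitely many $\pa_{y_k}$ and possibly
infinitely many $y_k$. It is a \emph{creation field} if no $\pa_{y_k}$ occurs.
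Since $\tau$ is Gaussian,
\[
e^{H(t)}\beta\tau=\ell_\beta\,e^{H(t)}\tau\quad\text{for a linear form}\quad
\ell_\beta=\sum_k\ell_{\beta,k}(t)y_k .
\]
We set
\[
q_\beta=\ell_{\beta,0}=\Res_z\rho\,w,\qquad
\psi_\beta=\langle\phi(z)\beta\rangle=e^\xi\sum_k(-1)^k\ell_{\beta,k}z^{-k-1}.
\]
By \eqref{one}, $q_\beta$ is the eigenfunction that \cite{YGC} attach to $\beta$.
For finite sums $\beta$ and $\tau=g|0\rangle$, part (ii) below is in
\cite{YGC,WGC}.

\begin{lemma}\label{sep}
{\rm(i)} Every $q\in\cR$ with $q_{t_n}=B_nq$ for all $n$ equals $q_\beta$ for a
unique creation field $\beta$.

{\rm(ii)} For all fields, $\psi_\beta=(\pa^{-1}q_\beta W)(e^\xi)$, and
$\langle\gamma\beta\rangle$ is a squared eigenfunction potential:
\[
\pa_{t_n}\langle\gamma\beta\rangle=\res(\pa^{-1}q_\beta B_nq_\gamma\pa^{-1}),
\qquad\text{in particular}\quad \pa_x\langle\gamma\beta\rangle=q_\beta q_\gamma .
\]
\end{lemma}
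\begin{proof}
(i) An eigenfunction is determined by the numbers $\pa_x^iq(0)$. For
$\beta=\sum b_ky_k$, the number $\pa_x^iq_\beta(0)$ is $b_i$ plus a linear
combination of $b_0,\dots,b_{i-1}$. This triangular system has a unique solution.

(ii) The series $\langle\beta\phi(z)\rangle$ is $U$-valued by \eqref{iso}. It
differs from $\psi_\beta$ by $[\phi(z),\beta]$, which does not depend on $t$. So
every $\pa_{t_n}\psi_\beta$ is $U$-valued. Since
$\pa_x\psi_\beta-q_\beta w=O(z^{-1})e^\xi$, this difference vanishes, which is the
first claim. It follows that
$\pa_{t_n}\psi_\beta=(\pa^{-1}q_{\beta,t_n}+\pa^{-1}q_\beta B_n)w$. By
Lemma~\ref{sato} this equals $(\pa^{-1}q_\beta B_n)_+w$. Now multiply by the
series $\rho$ of $\gamma$ and take $\Res_z$.
\end{proof}

The next proposition removes the restriction on $\tau$ in \cite{WGC}.

\begin{proposition}\label{propcw}
For every solution, $\CW=1/\tau_0$ satisfies \eqref{cw}.
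\end{proposition}
\begin{proof}
We first show that
\begin{equation}\label{covec}
\langle0|e^{H(-2[z^{-1}])}=\langle0|e^{-z\phi_-(z)^2}.
\end{equation}
It suffices to evaluate both sides on $\phi(\lambda_1)\cdots\phi(\lambda_d)|0\rangle$.
We have $e^{\xi(-2[z^{-1}],\lambda)}=(z-\lambda)/(z+\lambda)$ and
$[\phi_-(z),\phi(\lambda)]=1/(z+\lambda)$. By Wick's theorem the two sides are
Hafnians, with respective entries
\[
\frac{(z-\lambda_a)(z-\lambda_b)}{(z+\lambda_a)(z+\lambda_b)(\lambda_a+\lambda_b)}
\quad\text{and}\quad
\frac1{\lambda_a+\lambda_b}-\frac{2z}{(z+\lambda_a)(z+\lambda_b)}.
\]
These entries are equal, which proves \eqref{covec}. Apply it to \eqref{At} and
put $\eta=1+2z\,\omega^\circ(z,z)$. Then
\[
\frac{G(-z)\tau_0}{\tau_0}=\sum_{m\ge0}\frac{(-z)^m}{m!}(2m-1)!!\,\omega^\circ(z,z)^m
=\eta^{-1/2}.
\]
Lemma~\ref{sep} gives $\pa_x\langle\phi(\lambda)\phi(z)\rangle=w(t,\lambda)w(t,z)$,
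that is,
\[
1+(\lambda+z+\pa_x)\omega^\circ(\lambda,z)
=w(t,\lambda)w(t,z)e^{-\xi(t,\lambda)-\xi(t,z)}.
\]
At $\lambda=z$ this says $\pa_x(e^{2\xi}\eta)=2zw^2$, which is \eqref{cw}.
\end{proof}

\subsection{The components of the tau function}
Put $\varphi(t,z)=e^{\xi}\,G(z)\tau_0/\tau_0$.

\begin{lemma}\label{lemK}
One has $\varphi=\kappa(z)w$, where $\kappa(z)=1+\sum_{r\ge2}\kappa_rz^{-r}$ and
$\kappa_r\in\cA$ has weight $r$. Explicitly, write $\pa=L+\sum_{i\ge1}v_iL^{-i}$
and $v=z+\sum v_iz^{-i}$, and let $h=1+O(z^{-1})$ be the solution of
$h_x+2vh=2z$. Then
\[
\kappa(z)=h(-z)^{-1/2}\Big(\sum_{m\ge-1}\res L^m\,z^{-m-1}\Big)^{-1}.
\]
\end{lemma}
\begin{proof}
The equation for $h$ determines its coefficients recursively, and they are
homogeneous elements of $\cA$. Since $w_x=vw$, Proposition~\ref{propcw} shows that
$\varphi(t,-z)^{-2}w(t,z)^{-2}$ solves this equation. Hence
$\varphi(t,z)=h(-z)^{-1/2}/w(t,-z)$, and \eqref{ww} gives the formula. Finally
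$\kappa_1=0$, because $\cA$ has no nonzero element of weight $1$.
\end{proof}

Let $K=1+\sum\kappa_rL^{-r}$, so that $z^m\varphi=KL^mw$ for all $m\in\mathbb Z$.
Define $c_{m,i}\in\cA$, of weight $m+i+1$, by
\[
(KL^m)_-=\sum_{i\ge0}c_{m,i}KL^{-i-1}.
\]
For $j,k\ge0$ introduce the differential operators in $t$
\begin{equation}\label{Djk}
\cD_{jk}=(-1)^{k+1}\frac{2k+1}4\sum_{i=0}^j\ \sum_{r=0}^{k+i+1}
(-1)^{j-i}\,p_{j-i}\circ c_{k-r,i}\circ p_r .
\end{equation}
They map $\cA$ to itself and raise the weight by $j+k+1$.

\begin{theorem}\label{pf}
For every solution, $F=\tau(t,s)/\tau_0(t)$ satisfies
\begin{equation}\label{Fflow}
\pa_{s_j}F=\sum_{k\ge0}s_k\cD_{jk}F,\qquad j\ge0 .
\end{equation}
Consequently $\tau_\alpha=\tau_0Q_\alpha[L]$ for $d$ even, where
$Q_\alpha\in\cA$ is the ordered Pfaffian
\begin{equation}\label{Q}
Q_\alpha=\sum\operatorname{sgn}(a_1b_1\cdots a_{d/2}b_{d/2})\,
\cD_{k_{a_1}k_{b_1}}\cdots\cD_{k_{a_{d/2}}k_{b_{d/2}}}(1).
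\end{equation}
The sum is over the pairings of $\{1,\dots,d\}$ with $a_i<b_i$ and
$a_1<a_2<\cdots$, and $Q_\alpha$ has weight $\frac12\sum\alpha_a$. Moreover
$\sigma(\phi(z)\tau)=\tau_0\,\cP w$, with
\begin{equation}\label{calP}
\cP=\sum_{k\ge0}\sum_{r=0}^k(-1)^k(k+\tfrac12)\,s_k\,p_r(F)\,(KL^{k-r})_+ .
\end{equation}
\end{theorem}
\begin{proof}
By \eqref{bos}, $\sigma(\phi(z)\tau)=\tau_0\,\varphi\cdot G(z)\theta(z)F$. Define
$b_i\in\cR[[s]]$ by
\begin{equation}\label{bi}
2G(z)\sum_jz^{-j-1}\pa_{s_j}F=\sum_ib_iz^{-i-1}.
\end{equation}
Replacing $z^m\varphi$ by $KL^mw$, we find
\[
\frac{\sigma(\phi(z)\tau)}{\tau_0}=\Big(\sum_{k,r\ge0}(-1)^k(k+\tfrac12)s_k\,p_r(F)KL^{k-r}
+\sum_ib_iKL^{-i-1}\Big)w .
\]
The coefficient of each $s_\alpha$ involves finitely many $k$, and it is a
$U$-valued element of $\cE$. By Lemma~\ref{sato}, the operator in brackets has
zero negative part. Its nonnegative part is \eqref{calP}. The vanishing of the
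negative part means
\[
b_i=-\sum_{k,r}(-1)^k(k+\tfrac12)\,s_k\,c_{k-r,i}\,p_r(F).
\]
Applying $G(-z)$ to \eqref{bi} gives
$2\pa_{s_j}F=\sum_{i\le j}(-1)^{j-i}p_{j-i}(b_i)$, which is \eqref{Fflow}.

Now take $j=k_1$ and compare the coefficients of $s_{k_2}\cdots s_{k_d}$. We get
\[
\frac{\tau_\alpha}{\tau_0}=\sum_{a=2}^d(-1)^a\,\cD_{k_1k_a}
\Big(\frac{\tau_{\alpha\setminus\{\alpha_1,\alpha_a\}}}{\tau_0}\Big).
\]
Iteration gives \eqref{Q}.
\end{proof}

For example, put $u=u_1$ and $\varrho=u_3+u^2$. Then
$\res L^3=3\varrho-\frac12u_{xx}$, and
\begin{align*}
v&=z-uz^{-1}+\tfrac12u_xz^{-2}-\varrho z^{-3}+\cdots,\\
h&=1+uz^{-2}-u_xz^{-3}+(\varrho+u^2+\tfrac12u_{xx})z^{-4}+\cdots,\\
\kappa&=1-\tfrac32uz^{-2}-\tfrac12u_xz^{-3}
+(\tfrac{11}8u^2-\tfrac72\varrho+\tfrac14u_{xx})z^{-4}+\cdots.
\end{align*}
The first components are
\begin{equation}\label{Qex}
\begin{aligned}
Q_{(3,1)}&=\tfrac38u,&\qquad Q_{(7,1)}&=\tfrac7{32}(2u_{xx}+u^2+4\varrho),\\
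Q_{(5,1)}&=-\tfrac58u_x,& Q_{(5,3)}&=\tfrac{15}{32}(2u_{xx}+u^2-4\varrho).
\end{aligned}
\end{equation}

A second formula is better suited to Darboux transformations. Its case
$\tau=|0\rangle$ gives the Pfaffian--Hafnian identity discussed in \cite{LOS}.

\begin{proposition}\label{haf}
For $d$ even, with expansions in $|z_1|>\dots>|z_d|$,
\begin{multline}\label{hafeq}
\tau_\alpha=2^{-d}\Res_{z_1}\cdots\Res_{z_d}\,z_1^{k_d}\cdots z_d^{k_1}
\prod_{a<b}\frac{z_a-z_b}{z_a+z_b}\\
\times G(-z_1)\cdots G(-z_d)\Big(\tau_0\Hf\big(\omega(z_a,z_b)\big)_{a<b}\Big).
\end{multline}
\end{proposition}
\begin{proof}
Compute $\sigma(\phi(z_1)\cdots\phi(z_d)\tau)|_{s=0}$ by Wick's theorem for
\eqref{At}, and also by \eqref{bos}. Since
$G(z_a)e^{\xi(t,z_b)}=\frac{z_a+z_b}{z_a-z_b}e^{\xi(t,z_b)}G(z_a)$, the result is
\[
\tau_0\Hf\big(\omega(z_a,z_b)\big)=\prod_{a<b}\frac{z_a+z_b}{z_a-z_b}\,
G(z_1)\cdots G(z_d)\,\theta(z_1)\cdots\theta(z_d)\tau(t,s)\big|_{s=0}.
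\]
The coefficient of $z_1^{-k_d-1}\cdots z_d^{-k_1-1}$ in
$\theta(z_1)\cdots\theta(z_d)\tau(t,s)|_{s=0}$ is $2^d\tau_\alpha$.
\end{proof}

\section{Evolution equations of the wave functions}
In this section Theorem~\ref{pf} is applied first to the times $t_n$, and then to
the Grassmann times.

\subsection{The wave functions $w_\alpha$}
For $d$ odd, define the monic differential operator of order $k_1$
\begin{equation}\label{Palpha}
P_\alpha=\frac1{\alpha_1Q_{\alpha\setminus\alpha_1}}\sum_{a=1}^d(-1)^{a-1+k_a+k_1}\alpha_a
\sum_{r=0}^{k_a}p_r(Q_{\alpha\setminus\alpha_a})\,(KL^{k_a-r})_+ .
\end{equation}
Let $R_{\alpha,n}$, of order less than $k_1$, be the remainder in the right
division of $\pa_{t_n}P_\alpha+P_\alpha B_n$ by $P_\alpha$. Both operators have
coefficients in $\cA[Q_{\alpha\setminus\alpha_1}^{-1}]$.

\begin{theorem}\label{evol}
Whenever $w_\alpha$ is defined, $w_\alpha=P_\alpha w$. With
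$L_\alpha=W_\alpha\pa W_\alpha^{-1}=P_\alpha LP_\alpha^{-1}$, one has
\begin{align}
\pa_{t_n}W_\alpha&=\big(-(L_\alpha^n)_-+R_{\alpha,n}P_\alpha^{-1}\big)W_\alpha,\label{satoalpha}\\
\pa_{t_n}L_\alpha&=\big[(L_\alpha^n)_++R_{\alpha,n}P_\alpha^{-1},\,L_\alpha\big].\notag
\end{align}
If $\alpha$ has one part, the coefficients of $P_\alpha$ and $R_{\alpha,n}$ are
differential polynomials in those of $L_\alpha$. The equations then close on
$L_\alpha$ alone.
\end{theorem}
\begin{proof}
The coefficient of $s_\alpha$ in \eqref{calP}, together with \eqref{walpha}, gives
$w_\alpha=P_\alpha w$. Write
$\pa_{t_n}P_\alpha+P_\alpha B_n=B'P_\alpha+R_{\alpha,n}$. Differentiating
$w_\alpha=P_\alpha w$ and $w_\alpha=W_\alpha\pa^{k_1}(e^\xi)$, we obtain
\[
B'+R_{\alpha,n}P_\alpha^{-1}=(\pa_{t_n}W_\alpha)W_\alpha^{-1}+L_\alpha^n .
\]
The nonnegative part gives $B'=(L^n_\alpha)_+$, and the negative part gives
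\eqref{satoalpha}. The equation for $L_\alpha$ follows.

For $\alpha=(2k+1)$ we have $P_\alpha=(KL^k)_+$. Hence
$L_\alpha=\pa+\sum_{i\ge1}\tilde u_i\pa^{-i}$, with $\tilde u_i\in\cA$ of weight
$i+1$. If all $x$-derivatives of the $u_j$ are set to zero, then $P_\alpha$
commutes with $L$. So each monomial of $\tilde u_i-u_i$ contains a derivative. By
weight, it involves only the $u_j$ with $j<i$. The substitution
$u_i\mapsto\tilde u_i$ ($i$ odd) is therefore triangular and invertible.
\end{proof}

For instance, $w_{(3)}=w_x$ and $w_{(5)}=w_{xx}+\frac12uw$. From
$B_3=\pa^3+3u\pa+\frac32u_x$ we get $R_{(3),3}=\frac32u_{xx}$. So the usual Sato
equation already fails for $\alpha=(3)$.

\smallskip
\noindent{\bf Remark:} In \cite{YGC} the evolution of $W_\alpha$ was sought from
the BC$_r$ identity $\Res_zw_\alpha(t,z)w_\alpha(t',-z)=0$. That identity holds
for $Pw$ with any monic differential operator $P$, whatever its dependence on
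$t$. It therefore cannot determine the flow when $k_1>0$. The missing information
is \eqref{Palpha}.

\subsection{The Grassmann times}
Let $\zeta$ be one more Grassmann variable. The super vertex operator of
\cite{LOS} is $e^\xi G(z)(1+\zeta\theta(z))$, and the associated super wave
function is
\begin{equation}\label{Psi}
\Psi=\frac{e^\xi G(z)(1+\zeta\theta(z))\tau(t,s)}{\tau(t,s)}
=\varphi\,\frac{G(z)F}{F}+\zeta F^{-1}\cP w .
\end{equation}
Put $\mathbf w=2\pa_{s_0}\pa_\zeta\Psi$. Then $\mathbf w=\mathbf Pw$, where
\[
\mathbf P=2\pa_{s_0}(F^{-1}\cP)\in\cA[\pa][[s]] .
\]
This operator is even in $s$ and equals $1$ at $s=0$. The geometric series shows
that it is invertible in $\cA[\pa][[s]]$. Define
\[
\mathbf L=\mathbf PL\mathbf P^{-1},\qquad
\mathbf B_{t_n}=(\pa_{t_n}\mathbf P+\mathbf PB_n)\mathbf P^{-1},\qquad
\mathbf B_{s_k}=(\pa_{s_k}\mathbf P)\mathbf P^{-1}.
\]

\begin{theorem}\label{oddlax}
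For every time $\nu\in\{t_n,s_k\}$ one has $\mathbf B_\nu\in\cA[\pa][[s]]$, and
\begin{equation}\label{superlax}
\mathbf L\mathbf w=z\mathbf w,\qquad \pa_\nu\mathbf w=\mathbf B_\nu\mathbf w,\qquad
\pa_\nu\mathbf L=[\mathbf B_\nu,\mathbf L].
\end{equation}
Let $\mathbf u_i$ be the coefficient of $\pa^{-i}$ in $\mathbf L$. The coefficients
of $\mathbf L$ and of every $\mathbf B_\nu$ are series in $s$ whose coefficients
are universal differential polynomials in $\mathbf u_1,\mathbf u_3,\dots$. Thus
the Lax equations in \eqref{superlax} form a closed system. An invertible change
of variables takes it to the CKP hierarchy together with $\pa_{s_k}L=0$.
\end{theorem}
\begin{proof}
The equations follow from $\mathbf w=\mathbf Pw$, since $w$ and $L$ do not depend
on $s$. Consider the endomorphism of the differential algebra $\cA[[s]]$ that
fixes each $s_k$ and sends $u_i$ to $\mathbf u_i$ for odd $i$. We have
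$\mathbf u_i|_{s=0}=u_i$. So this map is the identity on each graded piece of the
complete filtration by the number of $s$-factors. Hence it is an automorphism, and
its inverse expresses the $u_i$ through the $\mathbf u_i$ and $s$.
\end{proof}

For example, modulo $s_3,s_4,\dots$, formulas \eqref{calP} and \eqref{Qex} give
\[
\mathbf P=1+\tfrac{15}4s_2s_1u_x\pa,\qquad
\mathbf B_{s_1}=-\tfrac{15}4s_2\,\mathbf u_{1,x}\pa,\qquad
\mathbf B_{s_2}=\tfrac{15}4s_1\,\mathbf u_{1,x}\pa .
\]

In super KP theory one would instead expect linear equations for $\Psi$ itself,
with operators that are polynomial in the superderivative $\pa_{s_0}+s_0\pa$
\cite{MR}. Such operators have the form $B'+B''\pa_{s_0}$ with
$B',B''\in\cR[\pa][[s]]$. We now determine when these equations hold.

\begin{theorem}\label{nogo}
For a solution $\tau$ the following are equivalent.

{\rm(a)} $\pa_{s_1}\Psi=(B'+B''\pa_{s_0})\Psi$ for some $B',B''\in\cR[\pa][[s]]$.

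{\rm(b)} An equation of this form holds for every time $t_n$ and $s_k$.

{\rm(c)} The coefficients of $L$ are constants.
\end{theorem}
\begin{proof}
Clearly (b) implies (a). Assume (a). Modulo $s_2,s_3,\dots$ we have
$F=1+\frac38us_1s_0$, and therefore
\[
\Psi|_{\zeta=0}=\varphi\big(1+\tfrac38(G(z)u-u)s_1s_0\big).
\]
In (a), set $\zeta=s_1=s_2=\dots=0$ after differentiating, and take the
coefficient of $s_0$. This gives $\frac38(G(z)u-u)\varphi=B\varphi$ for some
$B\in\cR[\pa]$. The left side is $O(z^{-1})e^\xi$, so $B=0$ and $G(z)u=u$. Taking
the logarithm of $G(z)$, we find $u_{t_n}=0$ for all $n$.

The Lax equation gives $u_{t_n}=\pa_x\res L^n$. Also, $\res L^n-nu_n$ is a
differential polynomial in $u_1,\dots,u_{n-1}$. By induction all the $u_i$ are
independent of $x$. The Lax equations then give (c).

Assume (c). By Theorem~\ref{pf}, $F$ does not depend on $t$. So \eqref{calP} and
\eqref{Psi} give
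\[
\Psi=\Big(\kappa(z)+\zeta\sum_ks_kN_k\Big)w,\qquad N_k=(-1)^k(k+\tfrac12)(KL^k)_+ .
\]
The $N_k$ have constant coefficients, and $N_0=\frac12$. Hence
$\pa_{t_n}\Psi=B_n\Psi$ and $\pa_{s_k}\Psi=2N_k\pa_{s_0}\Psi$, which is (b).
\end{proof}

\section{Darboux transformations of the whole tau function}
In this section we let the exponential of a quadratic form in fields act on a
solution, and identify the result with a Darboux transformation.

Let $\tau$ be a solution, $\beta_1,\dots,\beta_N$ fields, and $C$ a constant
symmetric $N\times N$ matrix. Let $\ell$, $q$, $\psi$ be the columns with entries
$\ell_{\beta_a}$, $q_{\beta_a}$, $\psi_{\beta_a}$. Put
\[
X=\frac12\sum_{a,b}C_{ab}\beta_a\beta_b,\qquad
\Omega_{ab}=\langle\beta_a\beta_b\rangle,\qquad J_{ab}=[\beta_a,\beta_b].
\]
Thus $J=\Omega-\Omega^T$ is a constant matrix. For a parameter $\epsilon$ define
\[
E=\sum_{m\ge1}\frac{\epsilon^m}{m!}C(JC)^{m-1},\qquad
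\Delta=\det(1-E\Omega^T),\qquad M=(1-E\Omega^T)^{-1}E .
\]
For commuting fields, $E=\epsilon C$. The next lemma is a Gaussian computation of
the classical kind \cite{Ber}.

\begin{lemma}\label{mehler}
The matrix $M$ is symmetric, and as power series in $\epsilon$,
\begin{equation}\label{mehlereq}
e^{H(t)}e^{\epsilon X}\tau=\Delta^{-1/2}\exp\big(\tfrac12\ell^TM\ell\big)\,e^{H(t)}\tau .
\end{equation}
\end{lemma}
\begin{proof}
Let a dot denote $\pa_\epsilon$. The definitions give
\[
\dot E=C(1+JE),\qquad (1-E\Omega^T)^{-1}=1+M\Omega^T,\qquad E(1+\Omega^TM)=M .
\]
Hence $\dot E(1+\Omega^TM)=C(1+\Omega^TM+JM)=C(1+\Omega M)$. It follows that
\begin{equation}\label{ric}
\dot M=(1+M\Omega^T)\,C\,(1+\Omega M),\qquad
-\dot\Delta/\Delta=\tr\big(\Omega^TC(1+\Omega M)\big).
\end{equation}
The matrix $M^T$ satisfies the same Riccati equation as $M$, and both vanish at
$\epsilon=0$. So $M=M^T$.

The operator $\beta_a(t)=e^{H(t)}\beta_ae^{-H(t)}$ is multiplication by a linear
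form in $y$ plus a derivation $D_a$. Evaluating
$\beta_a(t)(\ell_b\,e^{H(t)}\tau)$ at $y=0$ shows that $D_a\ell_b=\Omega_{ab}$.
Therefore, for a power series $f$ in $N$ variables,
\[
\beta_a(t)\big(f(\ell)\,e^{H(t)}\tau\big)
=\Big(\ell_af+\sum_b\Omega_{ab}\frac{\pa f}{\pa\ell_b}\Big)e^{H(t)}\tau .
\]
Applying this twice, we see that $e^{H(t)}Xe^{-H(t)}$ multiplies the right side of
\eqref{mehlereq} by
\[
\tfrac12\ell^T(1+M\Omega^T)C(1+\Omega M)\ell+\tfrac12\tr\big(\Omega^TC(1+\Omega M)\big).
\]
By \eqref{ric}, $\pa_\epsilon$ multiplies it by the same factor. So both sides of
\eqref{mehlereq} solve the same linear equation in $\epsilon$, and they agree at
$\epsilon=0$.
\end{proof}

Each coefficient of \eqref{mehlereq}, as a series in $t$ and $y$, converges for
small $\epsilon$. It continues analytically to every $\epsilon$ with
$\Delta|_{t=0}\ne0$, and different branches differ by one overall sign. This
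defines $e^X\tau$ when $\Delta|_{t=0}\ne0$ at $\epsilon=1$. It agrees with the sum
of the exponential series whenever that series converges coefficientwise. For
creation fields no continuation is needed: $\Omega|_{t=0}=0$, and $e^X$ is
multiplication by a power series in $y$.

\begin{theorem}\label{darboux}
Take $\epsilon=1$, assume $\Delta|_{t=0}\neq0$, and put
\[
T=1+\sum_{a,b}q_aM_{ab}\,\pa^{-1}q_b .
\]
Then $Tw$ is a CKP wave function, and $\tau'=e^X\tau$ is, up to a scalar, the
only solution of \eqref{bil} with this wave function. With $L'=TLT^{-1}$,
\begin{equation}\label{allcomp}
\tau'_\alpha=\Delta^{-1/2}\,\tau_0\,Q_\alpha[L'],\qquad w'_\alpha=P_\alpha[L']\,Tw ,
\end{equation}
for all $\alpha$ of even length and, whenever $w'_\alpha$ is defined, of odd
length respectively. Moreover, $\tau'_\alpha$ is given by \eqref{hafeq} after the
substitutions
\[
\tau_0\mapsto\Delta^{-1/2}\tau_0,\qquad
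\omega(\lambda,z)\mapsto\omega(\lambda,z)
+e^{-\xi(t,\lambda)-\xi(t,z)}\,\psi(t,\lambda)^TM\,\psi(t,z).
\]
\end{theorem}
\begin{proof}
At $t=0$, \eqref{mehlereq} shows that $\tau'$ is Gaussian, hence a solution. Each
coefficient of $e^{H(t)}\tau'$ is a finite linear combination of coefficients of
$\tau'$. So \eqref{mehlereq} remains true after continuation in $\epsilon$.
Comparing it with \eqref{At} gives
\[
\tau'_0=\Delta^{-1/2}\tau_0,\qquad
A'_{ij}(t)=A_{ij}(t)+\sum_{a,b}\ell_{\beta_a,i}\,M_{ab}\,\ell_{\beta_b,j}.
\]
By \eqref{wA}, $w'=w+q^TM\psi$. This equals $Tw$ by Lemma~\ref{sep}. Uniqueness
is Theorem~\ref{bij}, and \eqref{allcomp} follows from Theorems~\ref{pf} and
\ref{evol}. The last statement follows from \eqref{omega} and
Proposition~\ref{haf}.
\end{proof}

Recall that the $N$-step CKP Darboux operator \cite{HWC,WGC} is
\begin{equation}\label{Tq}
T=1-q^T\widetilde\Omega^{-1}\pa^{-1}q .
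\end{equation}
Here $q$ is a column of eigenfunctions, and $\widetilde\Omega$ is a symmetric
matrix of their squared eigenfunction potentials, with any integration constants.
For $N=1$, \cite{YGC} take $\widetilde\Omega=\langle\beta^2\rangle-1$.

\begin{corollary}\label{conj}
{\rm(i)} The conjecture of \cite[Section 4.2]{YGC} holds. Let $\tau$ be any
solution and $\beta$ a field such that $\langle\beta^2\rangle-1$ is nonzero at
$t=0$, so that the Darboux operator is defined there. Then the transformation with
eigenfunction $q_\beta$ sends $\tau$ to $e^{\beta^2/2}\tau$.

{\rm(ii)} Every transformation \eqref{Tq} with $\widetilde\Omega(0)$ invertible
acts by
\[
\tau\longmapsto\exp\Big(-\frac12\sum_{a,b}\big(\widetilde\Omega(0)^{-1}\big)_{ab}\,
\beta_a\beta_b\Big)\tau ,
\]
where $\beta_a$ is the creation field of $q_a$.
\end{corollary}
\begin{proof}
For (i), take $N=1$ and $C=1$. Then $M=-(\langle\beta^2\rangle-1)^{-1}$. For (ii),
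the fields exist by Lemma~\ref{sep}. They commute, and
$\widetilde\Omega=\Omega+\widetilde\Omega(0)$. With $C=-\widetilde\Omega(0)^{-1}$
we get $M=(C^{-1}-\Omega)^{-1}=-\widetilde\Omega^{-1}$.
\end{proof}

As an example take $\tau=|0\rangle$ and $\beta=\phi_{1/2}$. Then $q=1$ and
$\Omega=x$, and $L'$ has $u=-(1-x)^{-2}$ and $\varrho=-(1-x)^{-4}$. Hence
\[
\tau'_0=(1-x)^{-1/2},\qquad \tau'_{(3,1)}=-\tfrac38(1-x)^{-5/2},\qquad
\tau'_{(5,3)}=-\tfrac{105}{32}(1-x)^{-9/2}.
\]
The last of these is the first component not covered by \cite{YGC}.

The next proposition is a converse. It shows that every transformation of finite
rank between CKP solutions is of the above form.

\begin{proposition}\label{rank}
Let $\tau,\tau'$ be solutions with constant term $1$ and matrices $A,A'$. The
following are equivalent.

{\rm(a)} $\operatorname{rank}(A'-A)\le N$.

{\rm(b)} $\tau'=\exp\big(\frac12\sum_{a=1}^N\beta_a^2\big)\tau$ for some creation
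fields $\beta_a$.

{\rm(c)} $W'=\big(1+\sum_{a=1}^Ne_a\pa^{-1}h_a\big)W$ for some $e_a,h_a\in\cR$.
\end{proposition}
\begin{proof}
A complex quadratic form of rank at most $N$ is a sum of $N$ squares, so (a)
implies (b). Theorem~\ref{darboux} shows that (b) implies (c).

Assume (c), and put $\chi_a=(\pa^{-1}h_aW)(e^\xi)$. Let
$Y\subset z^{-1}\C[[z^{-1}]]$ be the span of the $\chi_a|_{t=0}$. Since
$\pa_x\chi_a=h_aw$ is $U$-valued, every $\pa_x^iw'|_{t=0}$ lies in $U\oplus Y$.
So $U'\subset U\oplus Y$. Each $f_i'-f_i$ then lies in
$(U\oplus Y)\cap z^{-1}\C[[z^{-1}]]=Y$. As $\dim Y\le N$, (a) follows.
\end{proof}

\section{Additional symmetries}
In this section we differentiate Theorem~\ref{darboux}. The additional flows of
the CKP hierarchy are
\[
\pa^*_{ml}W=-\big(\mathcal M^mL^l-(-1)^lL^l\mathcal M^m\big)_-W,
\]
where $\mathcal M=W(\sum_nnt_n\pa^{n-1})W^{-1}$. By \cite{HTFM},
\begin{equation}\label{Y}
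\pa^*_{ml}W=-\Res_\lambda\lambda^l\,\pa_\mu^m\big|_{\mu=\lambda}
\big(w(t,\mu)\pa^{-1}w(t,-\lambda)+w(t,-\lambda)\pa^{-1}w(t,\mu)\big)W .
\end{equation}
Their action on $\tau_0$ and $\tau_{(2j-1,1)}$ was considered in \cite{YGC}.

Let $Q_{kj}=\pa_{s_j}\pa_{s_k}F|_{s=0}$. This is antisymmetric in $k$ and $j$, and
it equals $Q_{(2k+1,2j+1)}$ for $k>j$. Put
$\Gamma=e^{\xi(t,\mu)-\xi(t,\lambda)}G(\mu)G(-\lambda)$.

\begin{theorem}\label{addsym}
The flow $\pa^*_{ml}$ is induced by the linear flow
\[
\pa^*_{ml}\tau=X_{ml}\tau,\qquad
X_{ml}=-\Res_\lambda\lambda^l\,{:}\pa_\lambda^m\phi(\lambda)\cdot\phi(-\lambda){:}\,,
\]
simultaneously on all the components $\tau_\alpha=\tau_0Q_\alpha[L]$. On
$\CW=1/\tau_0$ it acts by
\begin{multline}\label{addcw}
\pa^*_{ml}\log\CW=\frac1{\tau_0}\Res_\lambda\lambda^l\,\pa_\mu^m\big|_{\mu=\lambda}
\bigg(\frac{\Gamma-1}{\mu-\lambda}\,\tau_0\\
+4\,\frac{\mu-\lambda}{\mu+\lambda}\,\Gamma\Big(\tau_0\sum_{j,k\ge0}
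\mu^{-j-1}(-\lambda)^{-k-1}Q_{kj}\Big)\bigg).
\end{multline}
\end{theorem}
\begin{proof}
Apply Theorem~\ref{darboux} to
$X=\frac\epsilon2(\beta_1\beta_2+\beta_2\beta_1)$ and differentiate at
$\epsilon=0$. The variation $\delta\tau={:}\beta_1\beta_2{:}\,\tau$ differs from
the resulting one by a constant multiple of $\tau$. It therefore induces
\[
\delta W=(q_1\pa^{-1}q_2+q_2\pa^{-1}q_1)W,
\]
and it induces the corresponding variation of each $\tau_\alpha/\tau_0=Q_\alpha[L]$.

The operator $X_{ml}$ is a linear combination of terms ${:}\phi_i\phi_j{:}$ with
$i+j$ fixed. We may sum over these terms coefficientwise, because
${:}\phi_i\phi_j{:}\,\tau$ and $q_{\phi_i}$ contain only monomials of degree at
least $i-\frac12$ when $i>0$. Since $q_{\phi(\mu)}=w(t,\mu)$, the sum of the
variations $\delta W$ is \eqref{Y}.

Finally, \eqref{bos} gives
\[
\sigma\phi(\mu)\phi(-\lambda)\sigma^{-1}
=\frac{\mu-\lambda}{\mu+\lambda}\,\Gamma\,\theta(\mu)\theta(-\lambda).
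\]
The contraction of $\theta(\mu)\theta(-\lambda)$ is
$(\mu+\lambda)/(\mu-\lambda)^2$, and that of $\phi(\mu)\phi(-\lambda)$ is
$1/(\mu-\lambda)$. Setting $s=0$ yields \eqref{addcw}. The sum over $j,k$ is
divisible by $\mu+\lambda$, by antisymmetry, so no choice of expansion is
involved.
\end{proof}

\noindent{\bf Remark:} The factor $(\mu-\lambda)/(\mu+\lambda)$ appears inverted
in Section 5 of the arXiv version of \cite{YGC}. The case $\tau=|0\rangle$ shows
which form is correct.

\smallskip
Chang and Wu \cite{CW} found that the Virasoro symmetries of $\CW$ are not
linear. For even $l\ge2$ they write
\[
\pa^*_{1,l+1}\CW=\big(\tfrac12W^{(2)}_l+\widetilde T_l\big)\CW,\qquad
W^{(2)}_l=\sum_{a+b=l}{:}\mathsf p_a\mathsf p_b{:}\,,
\]
where $a,b$ are odd, $\mathsf p_n=2\pa_{t_n}$ and $\mathsf p_{-n}=nt_n$. Their
formula gives the $x$-derivative of $\widetilde T_l$. We can now write down
$\widetilde T_l$ itself.

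\begin{corollary}\label{tail}
Let $\vartheta=\log\CW$. For even $l\ge2$,
\[
\widetilde T_l=-4\sum_{\substack{a+b=l\\ a,b>0\ {\rm odd}}}\vartheta_{t_at_b}
-2\sum_{j+k=l-1}(-1)^kQ_{kj}.
\]
\end{corollary}
\begin{proof}
Use \eqref{addcw} for $\pa^*_{1,l+1}$. The first term contributes
$\frac12\tau_0^{-1}\overline W\tau_0$, where $\overline W$ is $W_l^{(2)}$ with
$\mathsf p_n$ replaced by $-\mathsf p_n$ for $n>0$. Since $\tau_0=e^{-\vartheta}$,
this equals $\frac12\CW^{-1}W_l^{(2)}\CW-4\sum\vartheta_{t_at_b}$. In the second
term only the derivative of $\mu-\lambda$ survives at $\mu=\lambda$. It gives the
sum over $j+k=l-1$.
\end{proof}

Insert \eqref{Qex}, $u=2\vartheta_{xx}$ and $\res L^3=2\vartheta_{xt_3}$. The
corollary then gives
\[
\widetilde T_2=-\vartheta_{xx},\qquad
\widetilde T_4=-\tfrac23\vartheta_{xt_3}-\tfrac13\vartheta_{xxxx}-4\vartheta_{xx}^2 .
\]
These agree with the two values computed in \cite{CW} by a different method.

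\section{Conclusions and Discussions}
Theorems~\ref{bij} and \ref{pf} show that the bosonic system of \cite{LOS} carries
exactly the information of a CKP wave function, and they recover every component
from it. The equations of the $w_\alpha$ and of the Grassmann times follow in
Theorems~\ref{evol} and \ref{oddlax}. Theorem~\ref{darboux} and
Corollary~\ref{conj} prove and extend the conjecture of \cite{YGC}.
Theorem~\ref{addsym} explains the nonlinear Virasoro action found in \cite{CW}:
the action on the whole tau function is linear, and nonlinear terms appear when
the components $\tau_{(2k+1,2j+1)}$ are eliminated.

Two limitations remain. When $\alpha$ has three or more parts,
\eqref{satoalpha} is closed only together with the equation for $L$, and we do
not know whether it closes on $L_\alpha$ alone. Also, the Grassmann flows of
Theorem~\ref{oddlax} are gauge flows, so they produce no new CKP solutions.
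Theorem~\ref{nogo} excludes the standard alternative, but it does not exclude
every other possible formulation.

\end{document}
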